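\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bbP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\True}{\mathrm{True}}
\newcommand{\False}{\mathrm{False}}
\newcommand{\trim}{\mathtt{trim}}

\begin{document}
\title{And/Or trees: A short route from complexity to probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Label a random tree with one end by uniform connectives and uniform literals on $k$ variables. The main theorem of Broutin and Mailler bounds the probability that it computes a fixed Boolean function in terms of the complexity of that function. We give a short proof, which rests on a union bound and on testing each of a family of independent subtrees at one well-chosen input. The two infinite families of moment assumptions in the original statement are replaced by a single first moment, which they imply. We also recover the convergence of the induced distributions, for any local limit, and the applications to Galton--Watson trees and alpha trees.
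\end{abstract}

\section{Introduction}

A rooted tree becomes a Boolean expression once its internal nodes are labelled by $\land$ or $\lor$ and its leaves by literals on $k$ variables. Woods \cite{Woods} and Lefmann and Savick\'y \cite{LS} showed that the function computed by a large uniform expression has a limit law $\bbP_k$. For binary trees, $\bbP_k(f)$ was bounded in terms of the complexity $L(f)$ in \cite{LS} and by Chauvin, Flajolet, Gardy and Gittenberger \cite{CFGG}. Kozik \cite{Kozik} then proved that $\bbP_k(f)$ is asymptotic to a constant times $k^{-L(f)-1}$ as $k\to\infty$. His method combines pattern languages with singularity analysis. It was adapted to other uniform models by Genitrini, Gittenberger, Kraus and Mailler \cite{GGKM} and by Genitrini and Mailler \cite{GM}.

Broutin and Mailler \cite{BM} discovered that the relevant object is the local limit of the underlying trees. Their main result, \cite[Theorem~5.4]{BM}, gives bounds of Kozik's type when this limit is an infinite path carrying i.i.d.\ forests. Their argument trims the labelled tree, and then estimates the number of repeated variables among the surviving leaves by comparing sums over constrained labellings. We know of no other proof in this generality.

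The proof given here does not count repetitions, and uses neither trimming nor generating functions in its estimates. Freeze the variables that do not occur in $f$. At least $L(f)$ leaves must remain in play, which costs a factor $k^{-L(f)}$. The subtrees that hang from the paths to these leaves are independent. Hence an input chosen by looking at one of them is a typical input for all the others, and this observation yields the last factor $1/k$.

\section{Setting and main results}

\subsection{Trees and the functions they compute}

All trees are rooted and locally finite, and every internal node has at least two children. The \textbf{size} $\|t\|$ of a tree or forest is its number of leaves. The \textbf{complexity} $L(f)$ is the least size of an and/or tree computing $f$, and is $0$ for the constants $\True=1$ and $\False=0$.

The labelled tree $\hat t$ is obtained from $t$ by giving independent uniform labels to the nodes, in $\{\land,\lor\}$ for internal nodes and in $\{x_1,\bar x_1,\dots,x_k,\bar x_k\}$ for leaves. For finite $t$, we write $F_t$ for the function computed by $\hat t$ and $P_k[t]$ for its law. The subtree rooted at a node $u$ is $t_u$, and its function is $F_u$. The \textbf{absorbing} value for $u$ is $0$ if its parent is labelled $\land$, and $1$ if its parent is labelled $\lor$. The other value is \textbf{neutral}.

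\subsection{Local limits}

A sequence $(t_n)$ \textbf{converges locally} to $t$ if, for each $j$, the trees $t_n$ and $t$ agree up to height $j$ for all large $n$. A tree has \textbf{one end} if there is exactly one infinite path $u_0,u_1,\dots$ from the root, called the \textbf{spine}. The other children of $u_i$ are then the roots of a non-empty finite forest $A_i$. Section~\ref{sec:cont} defines $F_t$ for such trees.

The following statement contains \cite[Theorems~2.1 and~2.3]{BM}, and places no restriction on the number of ends.

\begin{thm}\label{thm:cont}
Fix $k$, and let finite trees $t_n$ converge locally to $t$. Then $P_k[t_n]$ converges to a law that depends only on $t$. This law is carried by $\{\True,\False\}$ if and only if $t$ has no leaf. If $t$ has one end, it is the law of $F_t$.
\end{thm}

\subsection{Trees with one end: probability and complexity}

From now on, $T$ is a random tree with one end such that
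\begin{center}
(\texttt H)\quad the forests $(A_i)_{i\ge0}$ are i.i.d.\ copies of a forest $A$ whose law does not depend on $k$.
\end{center}
Put $\bbP_k(f)=\bbP(F_T=f)$. This is the limit of $\bbP(F_{T_n}=f)$ for any finite random trees $T_n$ converging locally in distribution to $T$ (see Section~\ref{sec:cont}). Let $L_A(f)$ be the least size of a forest in the support of $A$ that can be labelled so that the disjunction of its trees computes $f$. If there is no such forest, $L_A(f)=\infty$.

For a leaf $v$, let $h(v)$ be the number of nodes that are siblings of $v$ or of an ancestor of $v$, and set
\[
W(t)=\sum_{v\text{ leaf of }t}(2/3)^{h(v)}.
\]
To compare hypotheses, we recall the trimming of \cite{BM}. A leaf $v$ \textbf{survives} if some input gives the neutral value to every leaf whose parent is an ancestor of $v$, including $v$ itself. The number of surviving leaves is $\|\trim(\hat t)\|$.

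\begin{thm}\label{thm:main}
Assume {\rm(\texttt H)} and $\E W(T)<\infty$. The latter holds in particular if $\E\|\trim(\hat T)\|<\infty$ for one value of $k$. Then for every function $f$ of a fixed number $k_0$ of variables, there are $c,C\in(0,\infty)$ such that, for all large $k$,
\begin{equation}\label{eq:main}
c\,\frac{\bbP_k(\True)}{k^{L_A(f)}}\le \bbP_k(f)\le C\,\frac{\bbP_k(\True)+1/k}{k^{L(f)}}.
\end{equation}
\end{thm}

Theorem~5.4 of \cite{BM} asserts \eqref{eq:main} under (\texttt H) and three further assumptions:
\begin{itemize}
\item[(o)] the law of the number of surviving leaves in $A_0$ does not depend on $k$;
\item[(i)] for every $m$, the number of nodes of height at most $m$ has a finite moment of order $m+2$;
\item[(ii)] $\|\trim(\hat T)\|$ has finite moments of all orders.
\end{itemize}
It is therefore a special case of Theorem~\ref{thm:main}. We also obtain \cite[Corollary~5.5]{BM} and the two standard examples.

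\begin{cor}\label{cor:theta}
One has $\bbP_k(f)=\Theta(k^{-L(f)-1})$ in each of the following cases:
\begin{itemize}
\item[(a)] {\rm(\texttt H)}, {\rm(o)} and {\rm(ii)} hold, and $f$ is constant or $L_A(f)=L(f)$;
\item[(b)] $T$ is the local limit of conditioned critical Galton--Watson trees whose offspring $\xi$ satisfies $\bbP(\xi=1)=0$, $\bbP(\xi=2)>0$ and $\E\xi^3<\infty$, and $f$ is arbitrary;
\item[(c)] $T$ is the local limit of Ford's alpha trees with $0<\alpha<1$, and $f$ is arbitrary.
\end{itemize}
\end{cor}

\subsection{Comments}

Each fixed leaf survives with probability tending to one as $k\to\infty$. So the moments in (ii) diverge with $k$ and cannot serve as constants in \eqref{eq:main}. This is why we pass to $W$, which does not involve $k$. In (b), a third moment replaces the exponential moments of \cite{BM}. The conditions $\bbP(\xi=2)>0$ and $\alpha<1$ do not appear in \cite[Theorems~2.4 and~2.5]{BM}, but they are necessary, as shown at the end of Section~\ref{sec:ex}.

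Several ingredients are borrowed. Freezing variables and eliminating constants to contradict minimality goes back to Subbotovskaya \cite{Sub}, and is used in \cite{Kozik,BM}. Lemma~\ref{lem:gate} is the recursion of \cite[Lemma~3.1]{BM}, which follows \cite{FGG,CGM}. Lemma~\ref{lem:kraft} is a variant of Kraft's inequality. The lower bound in \eqref{eq:main} is proved as in \cite{BM}, and Lemma~\ref{lem:cert} uses Kozik's basic pattern. All of these are proved below. What is new is the argument for the upper bound.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:cont} contains a two-point estimate and the proof of Theorem~\ref{thm:cont}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Corollary~\ref{cor:theta} in Section~\ref{sec:ex}.

\section{Two-point estimates and continuity}\label{sec:cont}

\subsection{Symmetries and disagreement}

The law of $F_t$ is invariant under permutations and negations of the variables. By De Morgan's laws it is also invariant under $F\mapsto\neg F$. In particular, $F_t(a)$ is a fair bit for each input $a$.

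Now let $t$ have one end. Define $F_{u_i}(a)$ to be the first absorbing value taken at $a$ by a tree of $A_i,A_{i+1},\dots$. Each level provides one independently with probability at least $1/2$, so this is almost surely well defined. Moreover, $F_t:=F_{u_0}$ is eventually equal to the function obtained by turning $u_n$ into a leaf. The symmetries and the usual evaluation rule at each node therefore remain valid.

\begin{lem}\label{lem:gate}
Let $(X_i,X_i')$, $1\le i\le r$, be $r\ge2$ independent pairs of fair bits, and let $d=\max_i\bbP(X_i\ne X_i')$. Apply the same independent uniform connective to $(X_i)$ and to $(X_i')$, and call the results $X$ and $X'$. Then
\[
2^{1-r}d\le\bbP(X\ne X')\le d-d^2/2.
\]
\end{lem}

\begin{proof}
With $d_i=\bbP(X_i\ne X_i')$, we have $\bbP(X_i=X_i'=b)=(1-d_i)/2$ for $b=0,1$. For either connective it follows that
$\bbP(X\ne X')=2^{1-r}\bigl(1-\prod_i(1-d_i)\bigr)$.
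This gives the lower bound. For the upper bound, use $1-(1-d)^r\le\frac r2(1-(1-d)^2)$ and $r2^{1-r}\le1$.
\end{proof}

Write inputs as $(x,y)$ with $x\in\{0,1\}^{k_0}$ and $y\in\{0,1\}^{k-k_0}$, and put $q=2^{k_0}/k$.

\begin{lem}\label{lem:active}
Let $t$ be finite or have one end, and fix $y$. Then $F_t(\cdot,y)$ is non-constant with probability at most $q$. It equals each of the two constants with probability at least $(1-q)/2$.
\end{lem}

\begin{proof}
If $a$ and $b$ differ in one coordinate, then $\bbP(F_t(a)\ne F_t(b))\le1/k$. This is clear for a leaf, follows for finite trees by induction from Lemma~\ref{lem:gate}, and passes to the limit. Sum over the edges of a spanning tree of $\{0,1\}^{k_0}$. The two constants are equally likely by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cont}}

Let $\varepsilon_0=1$ and $\varepsilon_{j+1}=\varepsilon_j-\varepsilon_j^2/2$, so that $\varepsilon_j\to0$. Let $t$ and $t'$ be finite or have one end, and suppose that they agree up to height $j$. Give them the same labels at heights less than $j$, and independent labels elsewhere. The map $d\mapsto d-d^2/2$ increases on $[0,1]$, so $j$ applications of Lemma~\ref{lem:gate} give $\bbP(F_t(a)\ne F_{t'}(a))\le\varepsilon_j$. Hence $\bbP(F_t\ne F_{t'})\le2^k\varepsilon_j$. This proves the convergence and identifies the limit when there is one end. It also shows that $t\mapsto\bbP(F_t=f)$ is a bounded continuous function, which settles the case of random trees.

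If $t_n$ has no leaf of height less than $j$, the same induction gives $\bbP(F_{t_n}(a)\ne F_{t_n}(b))\le\varepsilon_j$ for all $a,b$. So the limit is carried by the constants when $t$ has no leaf. If $t$ has a leaf $v$, its literal takes different values at two complementary inputs $a$ and $b$. The lower bound in Lemma~\ref{lem:gate} then gives $\bbP(F_{t_n}(a)\ne F_{t_n}(b))\ge2^{-h(v)}$ for all large $n$. \qed

\section{From complexity to probability}\label{sec:main}

\subsection{Counting skeletons}

Write $h(v)=\ell(v)+n(v)$, where $\ell(v)$ counts the siblings that are leaves and $n(v)$ the others.

\begin{lem}\label{lem:kraft}
For every tree $t$ and $0<\sigma<1$, one has $\sum_v\sigma^{\ell(v)}2^{-n(v)}\le1/(1-\sigma)$, the sum being over the leaves. Consequently, for every $k$,
\begin{equation}\label{eq:kraft}
\sum_v2^{-h(v)}\le2\qquad\text{and}\qquad W(t)\le\E\|\trim(\hat t)\|+9/2.
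\end{equation}
\end{lem}

\begin{proof}
Restrict the sum to heights at most $j$ and use induction on $j$, the case of a single leaf being clear. If the root has $a$ leaf children and $b$ other children, the sum is at most
\[
a\sigma^{a-1}+b2^{1-b}\frac{\sigma^a}{1-\sigma}\le\sum_{i=0}^{a-1}\sigma^i+\frac{\sigma^a}{1-\sigma}=\frac1{1-\sigma}.
\]
Taking $\sigma=1/2$ gives the first part of \eqref{eq:kraft}. Next, the inequality of arithmetic and geometric means gives
\[
(2/3)^{h(v)}\le2^{-\ell(v)-1}+\tfrac12(8/9)^{\ell(v)}2^{-n(v)}.
\]
The first term is the probability that the all-zero input witnesses the survival of $v$. The second terms sum to at most $9/2$.
\end{proof}

An \textbf{$m$-skeleton} $S$ is the union of the paths from the root to $m$ distinct leaves. Its \textbf{boundary} $\partial S$ is the set of nodes outside $S$ whose parent is in $S$, and $h(S)=|\partial S|$.

\begin{lem}\label{lem:count}
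Let $m\ge1$ and $\rho=\frac12(5/4)^{1/m}$. There is a constant $C_m$ such that, for every tree $t$,
\[
\sum_{m\text{-skeletons }S}h(S)^2\rho^{h(S)}\le C_mW(t).
\]
\end{lem}

\begin{proof}
Fix a leaf $v$, put $H=h(v)$, and consider the skeletons that contain $v$ and whose other leaves $w$ all satisfy $h(w)\le H$. Build them from the path to $v$ by adding one leaf at a time. At every stage the boundary has at most $mH$ nodes, and the next leaf $w$ lies in $t_u$ for one of these nodes $u$. Adding $w$ changes the size of the boundary by $h_u(w)-1$, where $h_u$ is computed in $t_u$. By \eqref{eq:kraft}, each step multiplies the sum of the weights $2^{-h(S)}$ by at most $4mH$. Since $(2\rho)^{h(S)}\le(5/4)^H$, these skeletons contribute at most
\[
(mH)^2\,(5/4)^H\,(4mH)^{m-1}2^{-H}\le C_m(2/3)^H,
\]
because $5/8<2/3$. Now sum over $v$.
\end{proof}

\subsection{The constant functions}

Let $\pi(t)=\bbP(F_t(0,y)=0\text{ for all }y)$. By symmetry, this is also the probability that $F_t$ takes any prescribed constant value on any prescribed subcube of codimension $k_0$.

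\begin{lem}\label{lem:const}
Under {\rm(\texttt H)} there is $c>0$ such that $\bbP_k(\True)\ge c\max\{\E\pi(T),1/k\}$ for all large $k$.
\end{lem}

\begin{proof}
With a probability $b_j>0$ that does not depend on $k$, all connectives outside $T_{u_j}$ are $\land$. On this event $F_T\le\lambda_0\land\dots\land\lambda_{j-1}\land F_{u_j}$, where $\lambda_i$ is the literal at the first leaf of $A_i$. Taking $j=2$ gives $\bbP_k(\False)\ge b_2/(2k)$.

Now take $j=k_0$. For large $k$, the $\lambda_i$ involve distinct variables with probability at least $1/2$. The independent copy $F_{u_j}$ of $F_T$ then vanishes on the subcube where they all hold with probability $\E\pi(T)$. Thus $\bbP_k(\True)=\bbP_k(\False)\ge\frac12b_{k_0}\E\pi(T)$.
\end{proof}

\subsection{An arbitrary function: proof of Theorem~\ref{thm:main}}

The assertion about trimming follows from \eqref{eq:kraft}.

For the lower bound, we may assume $L_A(f)<\infty$. Fix a labelled forest realising $L_A(f)$. With probability at least $ck^{-L_A(f)}$, the root is labelled $\lor$ and $\hat A_0$ is this forest. Independently, $F_{u_1}=\False$ with probability $\bbP_k(\True)$. When both events occur, $F_T=f$.

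The upper bound is trivial for constant $f$. So let $f=f(x)$ have complexity $m\ge1$. Take $\rho$ as in Lemma~\ref{lem:count}, and $k$ so large that $(1+q)/2\le\rho$. Call a node $u$ \textbf{active at $y$} if $F_u(\cdot,y)$ is non-constant. Otherwise call it absorbing or neutral at $y$, according to the constant. An \textbf{$x$-leaf} is a leaf labelled by a literal on $x_1,\dots,x_{k_0}$. Until Step~4, we condition on $T$.

\medskip
\noindent\textsc{Step 1: finding a skeleton.} We claim that on $\{F_T=f\}$ there is almost surely an $m$-skeleton $S$ for which the following event occurs:
\[
E_S=\{\text{the leaves of $S$ are $x$-leaves, and no node of $\partial S$ is absorbing at $y=0$}\}.
\]
Keep the nodes that are active at $0$ and whose ancestors all are. The root is kept. By Lemma~\ref{lem:active} and independence, some tree hanging from the spine is almost surely absorbing at $0$, so finitely many nodes are kept. A kept internal node has an active child and no absorbing child. Its discarded children are thus neutral, and the kept nodes form an expression for $f$ whose leaves are $x$-leaves of $T$. There are at least $m$ of these leaves, and any $m$ of them define a suitable $S$.

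\medskip
\noindent\textsc{Step 2: one test input for each boundary node.} Fix an $m$-skeleton $S$. Condition on the labels of its nodes, and suppose that its leaves are $x$-leaves, which has probability $(k_0/k)^m$. The functions $F_u$, $u\in\partial S$, are independent and keep their original laws. Exactly one node $s\in\partial S$ is on the spine. Observe that
\begin{equation}\label{eq:min}
\text{if constants are placed on $\partial S$ and one of them is absorbing, the resulting function is not $f$.}
\end{equation}
Indeed, an absorbing constant erases at least one leaf of $S$. Eliminating the constants then leaves a constant or an expression with fewer than $m$ leaves.

Let $\psi(x)$ be the function obtained by placing the absorbing constant at $s$ and neutral constants on the rest of $\partial S$. By \eqref{eq:min} we can fix $x^*$ with $\psi(x^*)\ne f(x^*)$. Define test inputs as follows, using the lexicographic order and the default value $0$ when no $y$ qualifies:
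\begin{itemize}
\item for $u\in\partial S\setminus\{s\}$, $y_u$ is the first $y$ at which $u$ is absorbing;
\item $y_s$ is the first $y$ for which $F_s(x^*,y)$ is the absorbing value.
\end{itemize}
Note that each $y_u$ depends only on $F_u$. We claim that $F_T=f$ forces one of two events:
\begin{itemize}
\item[($\alpha$)] there are distinct $u,w\in\partial S$ such that $w$ is active at $y_u$;
\item[($\beta$)] $F_s(x^*,y)$ is the neutral value for every $y$.
\end{itemize}
Suppose that $F_T=f$ and that neither event occurs. If some boundary node $u\ne s$ were absorbing at some $y$, it would be absorbing at $y_u$. All other boundary nodes are constant at $y_u$, so this would contradict \eqref{eq:min}. Hence at $y_s$ each boundary node $u\ne s$ is neither absorbing nor active, and so is neutral. Since ($\beta$) fails, $F_s(x^*,y_s)$ is the absorbing value. Therefore $F_T(x^*,y_s)=\psi(x^*)\ne f(x^*)$, a contradiction.

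\medskip
\noindent\textsc{Step 3: the cost of a skeleton.} Write $h=h(S)$. By Lemma~\ref{lem:active}, each boundary node fails to be absorbing at $0$ with probability at most $\rho$. For $u\ne w$, the input $y_u$ is independent of $F_w$, so $w$ is active at $y_u$ with probability at most $q$. This event is independent of the other $h-2$ boundary functions. The event ($\beta$) has probability $\pi(T_s)$ and is independent of the other $h-1$ boundary functions. Removing the conditioning on the labels of $S$, we get
\begin{align*}
\bbP(F_T=f,\ E_S\mid T)
&\le\Bigl(\frac{k_0}k\Bigr)^m\Bigl(h(h-1)\,q\,\rho^{h-2}+\pi(T_s)\,\rho^{h-1}\Bigr)\\
&\le4\Bigl(\frac{k_0}k\Bigr)^mh^2\rho^h\bigl(q+\pi(T_s)\bigr).
\end{align*}

\noindent\textsc{Step 4: summing.} The skeletons with $s=u_j$, and the sizes of their boundaries, are determined by $A_0,\dots,A_{j-1}$. By (\texttt H), the tree $T_{u_j}$ is a copy of $T$ independent of these forests. Summing over $S$, taking expectations and applying Lemma~\ref{lem:count}, we obtain
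\[
\bbP_k(f)\le4C_m\,\E W(T)\,\Bigl(\frac{k_0}k\Bigr)^m\bigl(q+\E\pi(T)\bigr).
\]
Since $q=2^{k_0}/k$, Lemma~\ref{lem:const} completes the proof. \qed

\section{Applications}\label{sec:ex}

\subsection{The order of magnitude of $\bbP_k(\True)$}

For a finite tree with given connectives, let $\kappa$ equal $1$ at a leaf, the sum of its values at the children of an $\lor$-node, and their minimum at an $\land$-node. By induction, there is a set of $\kappa$ leaves, determined by the connectives, such that the tree is false whenever these leaves are all false. For a forest, add up the values of its trees.

\begin{lem}\label{lem:cert}
If {\rm(\texttt H)} holds and $\E\kappa(\hat A)^2<\infty$, then $\bbP_k(\True)=\Theta(1/k)$.
\end{lem}

\begin{proof}
Let $u_{J-1}$ be the first $\land$-node of the spine, so that $\E J^2=6$. Take the above sets of leaves in all trees of $A_0,\dots,A_{J-1}$, and let $K$ be the total number of these leaves. By Cauchy--Schwarz, $\E K^2\le6\,\E\kappa(\hat A)^2$. Unless two of them carry opposite literals, some input makes them all false, and $F_T$ vanishes there. So $\bbP_k(\True)\le\E K^2/(4k)$. The lower bound is in Lemma~\ref{lem:const}.
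\end{proof}

To prove Corollary~\ref{cor:theta}, it now suffices to check that $\E W(T)$ and $\E\kappa(\hat A)^2$ are finite, and in cases (b) and (c) that $L_A(f)=L(f)$ for non-constant $f$. The last condition holds if each binary tree, viewed as a forest, is in the support of $A$, since a minimal tree may be taken to be binary.

In case (a), the number of surviving leaves in $A_0$ tends to $\|A_0\|$ in probability as $k\to\infty$. By (o) it has the same law as $\|A\|$. Hence (ii) gives $\E\kappa(\hat A)^2\le\E\|A\|^2<\infty$, while $\E W(T)<\infty$ by \eqref{eq:kraft}.

\subsection{Galton--Watson trees: proof of Corollary~\ref{cor:theta}(b)}

The local limit is Kesten's tree \cite{Janson,AD}. It satisfies (\texttt H), with $A$ made of $\hat\xi-1$ independent unconditioned Galton--Watson trees, where $\bbP(\hat\xi=i)=i\,\bbP(\xi=i)$. The mean number of nodes at height $j$ is $1+j\operatorname{Var}\xi$, and $h(v)$ is at least the height of $v$. Hence $\E W(T)<\infty$.

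In an unconditioned tree, keep only the first child of each $\land$-node. The size of the result is at least $\kappa$. This result is a Galton--Watson tree whose offspring is $\xi$ or $\min(\xi,1)$ with equal probabilities. The offspring has mean $1-\frac12\bbP(\xi=0)<1$ and finite variance, so the total progeny has a finite second moment. As $\E\hat\xi^2=\E\xi^3<\infty$, we get $\E\kappa(\hat A)^2<\infty$. Finally, $\bbP(\xi=2)>0$ puts every binary tree in the support of $A$. \qed

\subsection{Alpha trees: proof of Corollary~\ref{cor:theta}(c)}

We use the following description of the alpha tree $T_n$ with $n\ge2$ leaves, due to Ford \cite{Ford}. The root has two subtrees, which are independent alpha trees given their sizes. When they are listed in random order, the first has size $j\in\{1,\dots,n-1\}$ with probability
\[
\frac{\Gamma(j-\alpha)\Gamma(n-j-\alpha)}{\Gamma(n-\alpha)\Gamma(1-\alpha)}
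\left[\frac\alpha2\binom nj+(1-2\alpha)\binom{n-2}{j-1}\right]>0.
\]
Let $N_n$ be the smaller of the two sizes. The formula gives
\[
\bbP(N_n=j)\longrightarrow\frac{\alpha\,\Gamma(j-\alpha)}{j!\,\Gamma(1-\alpha)}=O(j^{-1-\alpha}).
\]
These limits are the coefficients of $1-(1-z)^\alpha$, so they define the law of a random variable $N$. Iterating in the larger subtree shows that the local limit satisfies (\texttt H), with $A$ an alpha tree of size $N$. Every binary tree is in its support.

Let $a_n$ denote either $\E W(T_n)$ or $\E\kappa(\hat T_n)^2$. In both cases,
\[
a_n\le\tfrac34\,\E a_{n-N_n}+2\,\E a_{N_n}.
\]
For $W$ this holds because $W$ is $2/3$ times the sum of its values on the two subtrees. For $\kappa$, with values $\kappa_1$ on the larger subtree and $\kappa_2$ on the smaller one, average over the root connective and use $\frac12(\kappa_1+\kappa_2)^2+\frac12\kappa_2^2\le\frac34\kappa_1^2+2\kappa_2^2$.

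Since $(N_n)$ is tight, $\E(N_n/n)^{\alpha/2}\le1/8$ for large $n$. Induction then gives $a_n\le Mn^{\alpha/2}$ for some constant $M$, so $\E a_N<\infty$. Thus $\E\kappa(\hat A)^2<\infty$ and $\E W(T)=\sum_{i\ge1}(2/3)^i\,\E W(A)<\infty$. \qed

\medskip
\noindent\textbf{Remark.} The excluded cases do behave differently. For $\alpha=1$ the root has a leaf child, so $F_T$ is constant on a half-cube and $\bbP_k(x_1\oplus x_2)=0$.

If $\bbP(\xi=2)=0$ in (b), the root has at least three children. For $F_T$ to equal $x_1$, three independent subtrees must all vanish on $\{x_1=0\}$, or all equal $1$ on $\{x_1=1\}$. For one subtree, the latter requires two opposite literals, or the variable $x_1$, among the leaves selected as in Lemma~\ref{lem:cert}. It thus has probability $O(1/k)$, and so does the former by symmetry. Hence $\bbP_k(x_1)=O(k^{-3})$, although $L(x_1)=1$.

\end{document}
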